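\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\mathbb R^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Convergence rates for the solutions and the free boundaries of the anisotropic slow diffusion equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t=\sum_i(u^{m_i})_{x_ix_i}$ in the slow range $1<m_i<\overline m+2/N$. Feo, V\'azquez and Volzone proved that finite mass solutions converge to the self-similar fundamental solution, that the free boundaries converge when the data have compact support, and they left the rates open. We obtain a power rate in the whole range, both in $L^1$ and for the free boundary. In $L^1$ a finite first moment is enough. When $\max m_i-\min m_i\le1$ we find the optimal exponent, which is the smallest spatial similarity exponent, and we show that for compactly supported data the leading error is a translation. The proofs rest on a new monotone quantity for the linearized flow and on an estimate that turns $L^1$ closeness into pointwise trapping between two self-similar solutions.
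\end{abstract}

\section{Introduction}

This paper is about the large-time behaviour of the \emph{anisotropic porous medium equation}
\begin{equation}\label{APM}
u_t=\sum_{i=1}^N(u^{m_i})_{x_ix_i}\quad\text{in }\ren\times(0,\infty),\qquad N\ge2 .
\end{equation}
Equal exponents give the porous medium equation $u_t=\Delta u^m$, see \cite{V}. Unequal ones describe a medium whose conductivity law changes with the direction. Throughout, the initial datum $u_0$ is nonnegative and integrable, and $M$ denotes its mass.

In the isotropic case, rates of convergence to the Barenblatt solution go back to Carrillo and Toscani \cite{CT} and Otto \cite{O}. The spectrum of the linearization was computed by Seis \cite{Se}, and fine results on the free boundary are in \cite{KKV}. These works use the explicit profile, rotation invariance or the gradient flow structure. None of these is at our disposal for \eqref{APM}.

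Fundamental solutions of \eqref{APM} were constructed by Song and Jian \cite{SJ}, and continuity of solutions was studied by Henriques \cite{H}. The asymptotic theory is due to Feo, V\'azquez and Volzone, who treated fast diffusion in \cite{FVV23}, slow diffusion in \cite{FVV24} and, very recently, mixed exponents in \cite{FVV26}. For the related anisotropic $p$-Laplacian see \cite{CMV}. Our starting point is \cite{FVV24}. It is shown there that each mass $M$ determines one self-similar fundamental solution $U_M$, that $\|u(t)-U_M(t)\|_1\to0$, and that the rescaled supports and free boundaries converge for bounded, compactly supported data. These statements carry no rate, and the last section of that paper lists rates for the supports as an open problem. We know of no earlier convergence rate for \eqref{APM} with unequal exponents.

\medskip
\noindent{\bf Outline of contents and results.} Let $\overline m$, $m_{\min}$ and $m_{\max}$ be the mean, the least and the largest of the exponents. We always assume the two conditions of \cite{FVV24}:
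\begin{gather}
m_i>1\quad\text{for all }i,\tag{H1}\\
m_i<\overline m+2/N\quad\text{for all }i.\tag{H2}
\end{gather}
They imply $m_{\max}-m_{\min}<2$. To identify the optimal exponent we also use
\begin{equation}
m_{\max}-m_{\min}\le1.\tag{H3}
\end{equation}
This follows from (H2) whenever the least exponent occurs in two or more directions.

The support of $U_M(t)$ grows like $t^{a_i}$ in the direction $x_i$, with $a_i$ given by \eqref{exps} below. Put $a_*=\min_ia_i$ and $\varrho(x)=\max_i|x_i|^{1/a_i}$. We find an exponent $\lambda\in(0,a_*]$, \emph{equal to $a_*$ under} (H3), for which every finite mass solution satisfies
\[
\|u(t)-U_M(t)\|_1\le C\int_{\ren}\min\Big\{1,\Big(\frac{\varrho(x)}t\Big)^{\lambda}\Big\}\,u_0(x)\,dx
\]
(Theorem \ref{main1}). For compactly supported data and large $t$ we prove
\[
U_{M-Ct^{-\lambda}}(x,t)\le u(x,t)\le U_{M+Ct^{-\lambda}}(x,t)\qquad\text{for all }x\in\ren,
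\]
so that the rescaled free boundary lies within distance $Ct^{-\lambda}$ of its limit (Theorem \ref{main2}). No exponent larger than $a_*$ is possible in these statements. Under (H3), placing the centre of mass of a compactly supported datum at the origin gives a strictly faster rate. When (H3) fails, our $\lambda$ is not explicit and we do not know whether it can be taken equal to $a_*$.

Section \ref{sec.pre} lists the results we quote. In Section \ref{sec.prop} we show that the profile cannot vanish faster than a power at its free boundary. This is used in Section \ref{sec.trap} to pass from $L^1$ estimates to pointwise ones with no loss of rate. Section \ref{sec.lin} contains the monotone quantity and the decay estimates for the linearized flow. The main theorems are stated and proved in Sections \ref{sec.asymp} and \ref{sec.fb}, and Section \ref{sec.comm} discusses what remains open.

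\section{Preliminaries}\label{sec.pre}

Unless we say otherwise, $C$ and $c$ are positive constants depending only on $N$ and the $m_i$. We write
\[
p_i=m_i-1,\qquad p=\min_ip_i,\qquad \bar p=\overline m-1,\qquad D_i(\xi)=m_i\xi^{p_i}.
\]

\subsection{Scalings and self-similar variables}

The similarity exponents are
\begin{equation}\label{exps}
\alpha=\frac N{N(\overline m-1)+2},\qquad \sigma_i=\frac1N+\frac{\overline m-m_i}2,\qquad a_i=\alpha\sigma_i .
\end{equation}
Condition (H2) says that $\sigma_i>0$. We have $\sum_i\sigma_i=1$ and
\begin{equation}\label{rel}
\alpha p_i+2a_i=1\quad\text{for all }i.
\end{equation}
Put $\nu_i=p_i/2$ and $\beta=1+\sum_i\nu_i$. We write $s^ax=(s^{a_1}x_1,\dots,s^{a_N}x_N)$, and similarly $k^\nu x$. Thus $\varrho(s^ax)=s\varrho(x)$. Equation \eqref{APM} is invariant under
\begin{equation}\label{scal}
u\mapsto s^\alpha u(s^ax,st)\qquad\text{and}\qquad u\mapsto k\,u(k^{-\nu}x,t).
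\end{equation}
The first map preserves the mass and the second multiplies it by $k^\beta$. The rescaled solution $v(y,\tau)=t^\alpha u(t^ay,t)$, $\tau=\log t$, satisfies
\begin{equation}\label{resc}
v_\tau=\sum_i\big[(v^{m_i})_{y_iy_i}+a_i(y_iv)_{y_i}\big].
\end{equation}
For continuous $f\ge0$ we put $\Omega(f)=\{f>0\}$ and $\Gamma(f)=\partial\Omega(f)$.

\subsection{Solutions and their known properties}

By a solution we mean the one constructed in \cite[Section 3]{FVV24}. We take (P1) and (P2) from that section, and (P3) from \cite[Theorems 4.1 and 6.1]{FVV24}.

\begin{itemize}
\item[(P1)] A solution belongs to $C([0,\infty);L^1)$, is continuous for $t>0$ and satisfies \eqref{APM} in distributions. Solutions form a semigroup and are mapped to solutions by translations and by \eqref{scal}. Mass is conserved. The quantities $\|u(t)\|_\infty$ and, for two solutions, $\int(u-\tilde u)_+dx$ do not increase. Moreover
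\[
\|u(t)\|_\infty\le CM^{2\alpha/N}t^{-\alpha},\qquad
\int_t^\infty\!\!\int|\partial_iu^{m_i}|^2\le\int u(t)^{m_i+1}.
\]
\item[(P2)] If $u_0$ is bounded, $u$ is the decreasing limit as $\ve\to0$ of the bounded solutions $u_\ve\ge\ve$ of the uniformly parabolic problems with data $u_0+\ve$.
\item[(P3)] For each $M>0$ there is a unique self-similar fundamental solution $U_M(x,t)=t^{-\alpha}F_M(t^{-a}x)$ of mass $M$. The profile $F_M$ is continuous, compactly supported, even in each $y_i$ and nonincreasing in each $|y_i|$. Every solution of mass $M$ satisfies $\|u(t)-U_M(t)\|_1\to0$.
\end{itemize}

We abbreviate $U=U_1$, $F=F_1$ and $U^k(x,t)=kU(k^{-\nu}x,t)=U_{k^\beta}(x,t)$; on $U$ a superscript always has this meaning. The monotonicity of $F$ gives $F(0)>0$ and
\begin{equation}\label{mono}
k^{-1}t^{\alpha}\,U^k(x,t)\ \text{ is nondecreasing in $k$ and in $t$.}
\end{equation}
Since the mass is constant, it follows that
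\begin{equation}\label{shift}
\|U(t+s)-U(t)\|_1\le2\alpha s/t .
\end{equation}
Let $u,\tilde u$ be bounded solutions and $z=(u-\tilde u)_+$. Apply Kato's inequality in each variable to the approximations in (P2) and let $\ve\to0$. This gives, in distributions,
\begin{equation}\label{kato}
z_t\le\sum_i\partial_i^2(d_iz),\qquad d_iz=(u^{m_i}-\tilde u^{m_i})_+,\qquad u^{p_i}\le d_i\le m_iu^{p_i}.
\end{equation}

\subsection{Linear tools}

We use the classical theory of uniformly parabolic equations \cite{LSU}, and the Harnack inequality for linear equations in divergence form with bounded coefficients \cite{AS}. We also need the parabolic Aleksandrov estimate \cite{Kr,Ts}. Let $d_1,\dots,d_N$ be smooth and positive on $\overline B_R\times[t_1,t_2]$, let $0\le g\in C_c^\infty(B_R\times(t_1,t_2))$, and let $\psi$ solve
\begin{equation}\label{abp0}
\psi_t+\sum_id_i\,\partial_i^2\psi=-\Big(\prod_id_i\Big)^{1/(N+1)}g,\qquad \psi=0\ \text{ if $|x|=R$ or $t=t_2$}.
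\end{equation}
Then, whatever the ellipticity constants,
\begin{equation}\label{abp}
0\le\psi\le C(N)\,R^{N/(N+1)}\|g\|_{L^{N+1}}.
\end{equation}

\section{Finite propagation and nondegeneracy of $U_M$}\label{sec.prop}

\subsection{Control of the support}

\begin{lemma}\label{lem.fp}
Let $u$ be a solution such that $u(t_1)$ is bounded, continuous and zero on $B_r(x_0)$, and let $0<t_2-t_1\le1$. Then $u(x_0,t_2)=0$ in each of the following cases.
\begin{itemize}
\item[(i)] $u\le\delta$ on $\overline B_r(x_0)\times[t_1,t_2]$ and $(t_2-t_1)\max_i\delta^{p_i}\le c_0r^2$, where $c_0>0$ depends only on the exponents.
\item[(ii)] $r\le1/2$, and for all $t\in[t_1,t_2]$ we have $u(t)\le L$ and $\int_{B_r(x_0)}u(t)\le r^{q_0}$, where $q_0\ge1$ depends only on $L$ and the exponents.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x_0=0$ and start the approximations $u_\ve$ at time $t_1$.

(i) For $0<\kappa<r^2$ put $s=(|x|^2+\kappa)/r^2$ and $\bar u=2\delta e^{(t-t_1)/(t_2-t_1)}s^{1/p}$. In the cylinder we have $s\le2$, and $p_i\ge p$, so
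\[
\partial_i^2\bar u^{m_i}\le Cr^{-2}\delta^{p_i}s^{p_i/p-1}\,\bar u\le Cr^{-2}\delta^{p_i}\,\bar u .
\]
Hence $\bar u$ is a positive classical supersolution if $c_0$ is small. By Dini's theorem $\max(u_\ve,\delta)\to\delta$ uniformly in the cylinder. So for small $\ve$ we have $u_\ve\le\bar u$ on the parabolic boundary, and therefore inside. Now let $\ve\to0$ and then $\kappa\to0$.

(ii) Here constants may depend on $L$. Fix $q_1\ge1$ such that $\delta=r^{q_1}$ satisfies $\delta^p\le c_0(r/2)^2$ for all $r\le1/2$. By (i) it suffices to prove $u\le\delta$ in $\overline B_{r/2}\times[t_1,t_2]$, which we do by De Giorgi's iteration. Let $\ve<\delta/2$ and
\[
l_n=\delta(1-2^{-n-1}),\qquad \rho_n=\tfrac r2(1+2^{-n}),\qquad X_n=\int_{t_1}^{t_2}\!\!\int_{B_{\rho_n}}(u_\ve-l_n)_+^2 .
\]
Let $\chi_n(x)$ be a standard cutoff between $B_{\rho_{n+1}}$ and $B_{\rho_n}$, and $f=\chi_n(u_\ve-l_{n+1})_+$. Then $f(t_1)=0$, and $c\,\delta^{\max p_i}\le D_i(u_\ve)\le C$ where $f>0$. Testing the equation with $\chi_nf$ gives
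\[
\sup_t\int f^2+\iint|\nabla f|^2\le C4^nr^{-C}X_n .
\]
The left side controls $\|f\|^2_{L^{2(N+2)/N}}$, and $|\{f>0\}|\le C4^n\delta^{-2}X_n$. By H\"older's inequality,
\[
X_{n+1}\le C^{n+1}r^{-C}X_n^{1+2/(N+2)}.
\]
So $X_n\to0$ if $X_0\le r^{q_2}$ for a suitable $q_2$. Since $\limsup_{\ve\to0}X_0\le Lr^{q_0}$, this holds for small $\ve$ when $q_0$ is large.
\end{proof}

\begin{corollary}\label{cor.supp}
If $u_0$ has mass at most $1$ and vanishes outside a closed set $S$, then $u(t)$ vanishes outside $S+\{\varrho\le Ct\}$.
\end{corollary}

\begin{proof}
By scaling let $t=1$. By $L^1$ contraction we may replace $u_0$ by a continuous, compactly supported datum carried by the unit neighbourhood of $S$. On $[2^{-n-1},2^{-n}]$ we have $u\le C2^{n\alpha}$. By Lemma \ref{lem.fp}(i) and \eqref{rel}, the support advances at most $C2^{-na_*}$ during this interval. On $[0,2^{-n}]$ it advances at most $C(\|u_0\|_\infty)2^{-n/2}$. Add these distances and let $n\to\infty$.
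\end{proof}

\subsection{Nondegeneracy}

The monotonicity of $F$ does not by itself exclude very thin spikes of $\Omega(F)$ along the coordinate planes. The next result does.

\begin{proposition}\label{prop.nd}
There are $q\ge1$ and $r_0\in(0,1/6]$ with the following property. If $1/2\le k\le2$, $0<r\le r_0$ and $1\le t\le t+r\le t'\le2$, then
\[
U^k(x,t)>0\ \text{ and }\ |x'-x|\le r^q\quad\Longrightarrow\quad U^k(x',t')\ge r^q .
\]
\end{proposition}

\begin{proof}
(1) We claim that there is $b>1$ such that, for all $y\in\Omega(F)$ and all $s\le c$, some $\hat y\in B_s(y)$ satisfies
\begin{equation}\label{good}
F(\hat y)\ge s^b,\qquad \min_i|\hat y_i|\ge s^b .
\end{equation}
Fix $R>0$ with $F>0$ on $\overline B_{3R}$, and $t_1\in(0,1)$ with $\supp U(t_1)\subset B_R$. Let $s\le\min(R,1/2)$. If $|y|\le2R$, then $\int_{B_s(y)}F\ge cs^N$. Otherwise $U(t_1)=0$ on $B_s(y)$, while $U(y,1)>0$. Lemma \ref{lem.fp}(ii) then gives $t\in[t_1,1]$ with $\int_{B_s(y)}U(t)>s^{q_0}$, and \eqref{mono} gives $\int_{B_s(y)}F\ge cs^{q_0}$. On the other hand, the points of $B_s(y)$ that violate \eqref{good} carry mass at most $Cs^b$. So any $b>\max(N,q_0)$ works.

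(2) Let $y\in\Omega(F)$ and let $\theta>0$ be small. Put $s_0=\theta$ and $s_{l+1}=\theta s_l^b/4$. The $N+1$ intervals $(s_l^b/2,\,2s_l/\theta)$, $0\le l\le N$, are disjoint, so one of them contains none of the numbers $|y_i|$. Take $\hat y$ as in \eqref{good} for the corresponding $s=s_l$. If $|y_i|\le s^b/2$, then $|\hat y_i|\ge|y_i|+s^b/2$. If $|y_i|\ge2s/\theta$, then $|\hat y_i|\ge|y_i|-s\ge(1-\theta)|y_i|+s$. Also $s^b/2\ge\theta^{q'}$ for a fixed $q'$. The monotonicity of $F$ now gives
\[
F(y')\ge\theta^{q'}\quad\text{whenever }\ |y_i'|\le(1-\theta)|y_i|+\theta^{q'}\ \text{ for all }i.
\]

(3) Take $y=k^{-\nu}t^{-a}x$ and $y'=k^{-\nu}(t')^{-a}x'$. Then $|y'_i|\le(1-cr)|y_i|+Cr^q$. The result follows from (2) with $\theta=cr$, $q=q'+1$ and $r_0$ small.
\end{proof}

\section{From $L^1$ distance to pointwise trapping}\label{sec.trap}

Let $\cD$ be the convex set of nonnegative data of mass $1$ supported in $\{\varrho\le1\}=[-1,1]^N$. The essential feature of the next theorem is that the conclusion is linear in $\mu$.

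\begin{theorem}\label{thm.trap}
There are constants $A,T_0>2$ with the following property. Let $u_0\in\cD$, $s\ge1$ and $0<\mu\le1/(2A)$. If $\|u(s)-U(s)\|_1\le\mu$, then
\[
U^{1-A\mu}\le u\le U^{1+A\mu}\qquad\text{in }\ren\times[T_0s,\infty).
\]
\end{theorem}

The proof is a De Giorgi iteration in which the solutions $U^k$ play the role of the levels. The usual energy estimate is replaced by the dual form of \eqref{abp}, known as Krylov's estimate, which needs no regularity of the coefficients.

\begin{lemma}\label{lem.kry}
Let $u,\tilde u$ be bounded solutions, with $\supp u(t)\subset B_R$ for $t_1\le t\le t_2$. Then $z=(u-\tilde u)_+$ satisfies
\[
\int_{t_1}^{t_2}\!\!\int u^{\bar p}\,z^{1+1/N}\le C(N)\,R\,\Big(\int z(t_1)\Big)^{1+1/N}.
\]
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_\kappa$ denote mollification in $(x,t)$ at a small scale $\kappa$. Fix $0\le\chi\in C_c^\infty(B_{3R})$ equal to $1$ on $B_{2R}$. With $d_i$ from \eqref{kato}, put
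\[
z_\kappa=[z]_\kappa+\kappa\chi,\qquad d_{i,\kappa}=\frac{[d_iz]_\kappa+\kappa}{[z]_\kappa+\kappa}\qquad\text{for }t_1+\kappa\le t\le t_2-\kappa .
\]
The $d_{i,\kappa}$ are smooth and positive, and $d_{i,\kappa}z_\kappa=[d_iz]_\kappa+\kappa\chi$. Hence
\[
\partial_tz_\kappa\le\sum_i\partial_i^2(d_{i,\kappa}z_\kappa)-\kappa\Delta\chi .
\]
Multiply by the solution $\psi$ of \eqref{abp0} in $B_{3R}\times[t_1+\kappa,t_2-\kappa]$ with coefficients $d_{i,\kappa}$, and integrate by parts. Since $\int z(t)$ does not increase, \eqref{abp} gives
\[
\iint z_\kappa\Big(\prod_id_{i,\kappa}\Big)^{1/(N+1)}g\le CR^{N/(N+1)}\|g\|_{L^{N+1}}\Big(\int z(t_1)+O(\kappa)\Big).
\]
By duality, $\iint\big(z_\kappa\prod_i(d_{i,\kappa}z_\kappa)\big)^{1/N}\le CR\,\big(\int z(t_1)+O(\kappa)\big)^{1+1/N}$. We conclude by Fatou's lemma and $d_i\ge u^{p_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.trap}]
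(1) \emph{Setting.} By Corollary \ref{cor.supp} we can fix $T_0$ so that $\supp u(s)\subset\Omega(U(T_0s/2))$ for all $s\ge1$. Rescale so that the time $T_0s/2$ becomes $1$. Then $s$ becomes $t_{-1}=2/T_0$, and
\begin{equation}\label{start}
\supp u(t_{-1})\subset\Omega(U(1)),\qquad \|u(t)-U(t)\|_1\le\mu\quad\text{for }t\ge t_{-1}.
\end{equation}
For $t_{-1}\le t\le2$, both $u(t)$ and the radius of its support are bounded by fixed constants. This fixes $q_0$ in Lemma \ref{lem.fp}. By comparison, it is enough to prove the two inequalities at $t=2$.

Let $h=A\mu\le1/2$, $r_n=2^{-n}r_0$, $t_0=1$ and $t_{n+1}=t_n+3r_n<2$. We treat both inequalities together, with the notation
\[
\begin{array}{llll}
\text{upper bound:}& W_n=U^{1+h(1-2^{-n})},& z_n=(u-W_n)_+,& V_n=u;\\[2pt]
\text{lower bound:}& W_n=U^{1-h(1-2^{-n})},& z_n=(W_n-u)_+,& V_n=W_n .
\end{array}
\]
In both cases $z_{n+1}\le z_n$ and $V_{n+1}\le V_n$. By \eqref{mono},
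\begin{equation}\label{gap}
z_n\ge2^{-n-2}h\,V_n\qquad\text{on }\{z_{n+1}>0\}.
\end{equation}
Put $I_n=\int z_n(t_n)$ and $Y_n=I_n/h$. We must show that $I_n\to0$, and we may assume that all $I_n$ are positive.

(2) \emph{A weighted estimate.} Let $J_n=\int_{t_n}^{t_{n+1}}\!\int V_{n+1}^{\,p}z_{n+1}$. The region $\{V_n\le\delta\}$ contributes at most $\delta^pI_n$. On the rest we use \eqref{gap} and Lemma \ref{lem.kry} for $z_n$. This gives
\[
J_n\le\delta^pI_n+C\delta^{-\bar p}(2^{-n}h\delta)^{-1/N}I_n^{1+1/N}.
\]
Choosing $\delta^{\,Np+N\bar p+1}=Y_n$, we get
\begin{equation}\label{Jn}
J_n\le C2^nI_nY_n^\gamma,\qquad \gamma=\frac p{Np+N\bar p+1}.
\end{equation}

(3) \emph{Removing the weight.} Suppose that
\begin{equation}\label{Sn}
\Omega(V_{n+1}(t_n))\subset O_n:=\Omega(W_{n+1}(t_n+r_n)).
\end{equation}
For the lower bound this always holds, by \eqref{mono}. Take a smooth $\chi(x)\in[0,1]$ that vanishes on $O_n$, equals $1$ at distance $\ge r_n^q$ from $O_n$, and satisfies $|D^2\chi|\le Cr_n^{-2q}$. Since $\chi z_{n+1}(t_n)=0$, inequality \eqref{kato} gives
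\[
\int\chi z_{n+1}(t)\le Cr_n^{-2q}J_n\qquad\text{for }t_n\le t\le t_{n+1}.
\]
Let $t\in[t_n+2r_n,t_{n+1}]$. Where $\chi<1$ and $z_{n+1}(t)>0$, Proposition \ref{prop.nd} gives $V_{n+1}\ge W_{n+1}\ge r_n^q$. Therefore
\[
I_{n+1}\le\int z_{n+1}(t)\le Cr_n^{-2q}J_n+r_n^{-pq}\int V_{n+1}^{\,p}z_{n+1}(t).
\]
Average over these $t$ and use \eqref{Jn}. With $C_1\ge1$ independent of $A$, we obtain
\begin{equation}\label{rec}
Y_{n+1}\le C_1^{n+1}Y_n^{1+\gamma}.
\end{equation}

(4) \emph{Propagating \eqref{Sn} for the upper bound.} Assume \eqref{Sn} and $I_n\le r_{n+1}^{qq_0}$. Let $x\notin O_{n+1}$, and let $B$ be the ball of centre $x$ and radius $r_{n+1}^q$. By Proposition \ref{prop.nd}, $W_{n+2}(t_{n+1})=0$ on $B$. By \eqref{mono}, $W_n$ and $W_{n+1}$ vanish on $B$ up to time $t_{n+1}$. Hence $u(t_n)=0$ on $B$, and $\int_Bu(t)=\int_Bz_n(t)\le I_n$ for $t_n\le t\le t_{n+1}$. Lemma \ref{lem.fp}(ii) gives $u(x,t_{n+1})=0$. This is \eqref{Sn} for $n+1$. The same argument on $[t_{-1},t_0]$, starting from \eqref{start}, proves \eqref{Sn} for $n=0$ if $\mu\le r_0^{qq_0}$.

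(5) \emph{Conclusion.} Let $b=\max\{C_1^{1/\gamma},2^{qq_0}\}$ and $A\ge\max\{(C_1b)^{1/\gamma},(2/r_0)^{qq_0}\}$. Then $Y_0\le1/A$, and \eqref{Sn} holds for $n=0$. Suppose that \eqref{Sn} and $Y_n\le A^{-1}b^{-n}$ hold for some $n$. Then $I_n\le r_{n+1}^{qq_0}$, so step (4) and \eqref{rec} give both statements for $n+1$. Thus $I_n\to0$.
\end{proof}

\begin{corollary}\label{cor.unif}
As $\tau\to\infty$, $\|v(\tau)-F\|_\infty\to0$ uniformly for $u_0\in\cD$.
\end{corollary}

\begin{proof}
By (P1), for each $i$ there is $t\in[1/2,1]$ with $\|\partial_iu^{m_i}(t)\|_2\le C$. The supports are uniformly bounded, and $|\xi-\xi'|^{m_i}\le|\xi^{m_i}-(\xi')^{m_i}|$ for $\xi,\xi'\ge0$. Hence $\|u(\cdot+he_i,t)-u(t)\|_1\le C|h|^{1/m_i}$. By contraction this persists at time $1$, so $\{u(1):u_0\in\cD\}$ is precompact in $L^1$. By contraction again, the convergence in (P3) is uniform on $\cD$. Now apply Theorem \ref{thm.trap} and the uniform continuity of $F$.
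\end{proof}

\section{The linearized flow}\label{sec.lin}

A \emph{regular solution} is the bounded solution of \eqref{APM} with datum $\ve+g$, where $\ve>0$ and $0\le g\in C_c^\infty(\ren)$. It is smooth, satisfies $u\ge\ve$, and has bounded derivatives on bounded time intervals. Along it we consider the linearized equation and its adjoint,
\begin{equation}\label{lin}
w_t=\sum_i\partial_i^2\big(D_i(u)w\big),\qquad\qquad \phi_t+\sum_iD_i(u)\,\partial_i^2\phi=0 .
\end{equation}
Both are uniformly parabolic with smooth bounded coefficients. We take rapidly decaying data, initial for $w$ and final for $\phi$. The solutions then decay rapidly with their derivatives, which justifies the integrations by parts below. The quantities $\int w$, $\int x_jw$ and $\int w\phi$ are constant in time, and $\|w\|_1$ does not increase. In this section the subscripts $i,j$ on $u$, $\phi$ and $\psi$ denote space derivatives.

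\subsection{A monotone quantity}

For the isotropic equation with a single weight, the computation below is the one in \cite[Section 2.2]{CLSS}, which follows \cite{OW} and concerns the transport distances of \cite{DNS}. The new point is to give each direction its own weight, chosen so that the mixed terms add up to a square. Define
\[
h_j(\xi)=\xi^{3-m_{\max}}D_j'(\xi)=m_jp_j\,\xi^{\theta_j},\qquad \theta_j=1+m_j-m_{\max}.
\]
Condition (H3) says exactly that all $\theta_j$ lie in $[0,1]$. In that case each $h_j$ is concave and nondecreasing, and we put $g_{ij}(\xi)=\int_0^\xi h_j'D_i\ge0$.

\begin{lemma}\label{lem.mon}
Assume {\rm(H3)}. Let $u$ be a regular solution, let $\phi$ solve the adjoint equation, and put $E(t)=\frac12\sum_j\int h_j(u)\phi_j^2\,dx$. Then $E'\ge\int Q(u,D^2\phi)\,dx$, where
\[
Q(u,D^2\phi)=\sum_{i,j}g_{ij}(u)\phi_{ij}^2+\int_0^u\xi^{3-m_{\max}}\Big(\sum_iD_i'(\xi)\phi_{ii}\Big)^2d\xi\ \ge0 .
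\]
If $u$ ranges in a compact set $I\subset(0,\infty)$, then $Q\ge c(I)|D^2\phi|^2$.
\end{lemma}

\begin{proof}
Use $u_t=\sum_i\partial_i(D_iu_i)$ and the equation for $\phi$, and integrate by parts once:
\[
\frac12\frac d{dt}\int h_j\phi_j^2=\sum_i\int\Big[-\tfrac12h_j''D_iu_i^2\phi_j^2+h_j'D_i\,\phi_j\,(u_j\phi_{ii}-u_i\phi_{ij})+h_jD_i\,\phi_{ii}\phi_{jj}\Big].
\]
The first term is nonnegative by concavity. In the second, $h_j'D_i\nabla u=\nabla(g_{ij}(u))$. After another integration by parts the third derivatives cancel, and this term becomes $\int g_{ij}(\phi_{ij}^2-\phi_{ii}\phi_{jj})$. The total coefficient of $\phi_{ii}\phi_{jj}$ is therefore
\[
h_j(u)D_i(u)-g_{ij}(u)=\int_0^uh_jD_i'\,d\xi=\int_0^u\xi^{3-m_{\max}}D_i'(\xi)D_j'(\xi)\,d\xi .
\]
Summing over $j$ proves the inequality.

If $\theta_j>0$ then $g_{ij}(u)>0$, so $Q$ controls $\phi_{ij}^2$ for all $i$. If $\theta_j=0$ then $\sigma_j=\min_i\sigma_i+1/2>1/2$, which can happen for only one $j$. The one missing entry $\phi_{jj}^2$ is then controlled by the last integral in $Q$ together with the other entries.
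\end{proof}

Now pass to the variables $(y,\tau)$. We rescale $w$ in the same way as $u$, regard $\phi$ as a function of $(y,\tau)$, and keep both names. Equations \eqref{lin} become
\[
w_\tau=\cL^*w,\qquad \phi_\tau+\cL\phi=0,\qquad\text{where}\quad\cL=\sum_i\big[D_i(v)\partial_i^2-a_iy_i\partial_i\big].
\]
By \eqref{rel}, $\alpha(1-\theta_j)-2a_j=-2a_*$ for every $j$. So all the terms of $E$ scale alike, and Lemma \ref{lem.mon} reads
\begin{equation}\label{Eresc}
\frac d{d\tau}\Big[\frac{e^{-2a_*\tau}}2\sum_j\int h_j(v)\phi_j^2\,dy\Big]\ge e^{-2a_*\tau}\int Q(v,D^2\phi)\,dy .
\end{equation}
This is the source of the optimal exponent.

\subsection{Decay of perturbations with zero mass}

Fix $R_0>0$ with $F>0$ on $\overline B_{R_0}$. Then fix $\delta>0$ so small that $F\ge3\delta$ on $B_{R_0}$ and $8\sum_iD_i(4\delta)\le a_*R_0^2$. Put
\[
K=\{F\ge3\delta\},\quad G=\{F>2\delta\},\quad \Theta(y)=|y|^2+\tfrac16R_0^2,\quad \Lambda=\tfrac32a_*,\quad \|w\|_\Theta=\int|w|\,\Theta .
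\]
The compact set $K$ and the open set $G$ are star-shaped about the origin. We consider regular solutions that satisfy, after a shift of $\tau$,
\begin{equation}\label{adm}
|v-F|\le\delta\qquad\text{in }\ren\times[-1,T].
\end{equation}
No constant below depends on $v$, $\ve$ or $T$. In $G$ equation \eqref{resc} is uniformly parabolic, so each derivative of $v$ is bounded by a fixed constant on each compact subset of $G$, for $0\le\tau\le T$. Outside $K$ we have $v\le4\delta$ and $|y|\ge R_0$, hence $\cL\Theta\le-\frac74a_*|y|^2$. It follows that
\begin{equation}\label{lyap}
\cL\Theta\le-\Lambda\Theta+C\,\mathbf 1_K .
\end{equation}
Since $|w|_\tau\le\cL^*|w|$ by Kato's inequality, we obtain
\begin{equation}\label{duh}
\|w(\tau)\|_\Theta\le e^{-\Lambda\tau}\|w(0)\|_\Theta+C\int_0^\tau e^{-\Lambda(\tau-s)}\int_K|w(s)|\,dy\,ds .
\end{equation}

\begin{proposition}\label{prop.lin}
Assume \eqref{adm}, and let $w_\tau=\cL^*w$ with $\int w=0$.
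\begin{itemize}
\item[(a)] There is $\lambda\in(0,a_*]$, depending only on the exponents, such that
\[
\|w(\tau)\|_\Theta\le Ce^{-\lambda\tau}\|w(0)\|_\Theta\qquad\text{for }0\le\tau\le T.
\]
\item[(b)] Under {\rm(H3)} this holds with $\lambda=a_*$.
\item[(c)] Under {\rm(H3)}, if also $\int y_jw=0$ for all $j$, it holds with a fixed exponent $\lambda'\in(a_*,1]$.
\end{itemize}
\end{proposition}

Hypothesis \eqref{adm} passes to subintervals. So any estimate that we prove between the times $0$ and $T$ also holds between intermediate times.

\begin{proof}[Proof of {\rm(a)}]
We follow the proof of Harris' theorem in \cite{HM}. By \eqref{duh},
\[
\|w(\tau)\|_\Theta\le e^{-\Lambda\tau}\|w(0)\|_\Theta+C_2\|w(0)\|_1 .
\]
Let $T_1>2$ be a large constant with $e^{-\Lambda T_1}\le1/4$; we may assume $T\ge T_1$. If $\|w(0)\|_\Theta\ge4C_2\|w(0)\|_1$, then $\|w(T_1)\|_\Theta\le\frac12\|w(0)\|_\Theta$.

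Otherwise normalize $\|w(0)\|_1=2$. Let $w^+,w^-\ge0$ be the solutions starting from the positive and negative parts of $w(0)$. Both have mass $1$, and $\|w^\pm(0)\|_\Theta\le8C_2$. By \eqref{duh},
\[
\tfrac16R_0^2\le\|w^\pm(T_1-1)\|_\Theta\le Ce^{-\Lambda T_1}+C\sup_{1\le s\le T_1-1}\int_Kw^\pm(s).
\]
If $T_1$ is large, each of $w^\pm$ is therefore at least $c$ at some point of $K\times[1,T_1-1]$. Harnack's inequality in the connected set $G$ gives $w^\pm(T_1)\ge c$ on $K$. As $w=w^+-w^-$, we get $\|w(T_1)\|_1\le(1-c_1)\|w(0)\|_1$ with $c_1>0$.

In both cases the norm $\|w\|_1+\frac{c_1}{2C_2}\|w\|_\Theta$ is reduced by a fixed factor between the times $0$ and $T_1$. This norm is equivalent to $\|w\|_\Theta$, and (a) follows by iteration.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
(1) \emph{The adjoint solution in the interior.} Let $T\ge1$ and $\omega(\tau)=e^{-a_*(T-\tau)}$. Take $\zeta\in C_c^\infty(G)$ with $\|\zeta\|_{C^1}\le1$, and let $\phi$ solve the adjoint equation with $\phi(T)=\zeta$. Then $|\phi|\le1$. Integrating \eqref{Eresc} up to time $T$ gives
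\begin{equation}\label{en}
\sup_{0\le\tau\le T}\ \omega^{-2}\int_G|\nabla\phi|^2dy+\int_0^T\omega^{-2}\int_G|D^2\phi|^2dy\,d\tau\le C .
\end{equation}
By the equation, $\phi_\tau$ is also of order $\omega(\tau)$ in $L^2(G\times(\tau,\tau+1))$. Apply Poincar\'e's inequality on cylinders inside this set, and then interior estimates to $\phi$ minus its mean. On a fixed compact neighbourhood $K'\subset G$ of $K$, every space-time derivative of order $l\ge1$ satisfies
\begin{equation}\label{int}
|\partial^l\phi|\le C_l\,\omega(\tau)\qquad\text{in }K'\times[0,T-1].
\end{equation}

(2) \emph{The exterior region.} Integrate \eqref{int} along $y=0$ and then along rays. This gives $|\phi(y,\tau)-\phi(0,0)|\le C\omega(\tau)$ on $K\times[0,T-1]$, and the same bound is trivial for $\tau\ge T-1$. Outside $K$ we have $(\partial_\tau+\cL)(\omega\Theta)\le0$, by \eqref{lyap} and $\Lambda>a_*$. Since $\Theta\to\infty$ at infinity, the maximum principle yields
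\begin{equation}\label{glob}
|\phi(y,\tau)-\phi(0,0)|\le C\omega(\tau)\Theta(y)\qquad\text{in }\ren\times[0,T].
\end{equation}
Let $\mathcal N(T)$ be the supremum of $|\int w(T)\zeta|$ over all such $\zeta$. As $\int w\phi$ is constant and $\int w=0$, \eqref{glob} gives
\begin{equation}\label{weak}
\mathcal N(T)\le Ce^{-a_*T}\|w(0)\|_\Theta .
\end{equation}

(3) \emph{From the weak norm to the strong one.} Interior estimates give $\|w(T)\|_{C^1(K')}\le C\|w(T-1)\|_1$. Comparing $w(T)$ on $K$ with its mollification at a small scale $\eta$, we find
\begin{equation}\label{interp}
\int_K|w(T)|\le C\eta\,\|w(T-1)\|_\Theta+C_\eta\,\mathcal N(T).
\end{equation}
Use \eqref{weak} and \eqref{interp} in \eqref{duh} for $s\ge1$, and $\|w(s)\|_1\le\|w(0)\|_1$ for $s\le1$. Since $\Lambda>a_*$, the finite number $S=\sup_{\tau\le T}e^{a_*\tau}\|w(\tau)\|_\Theta$ satisfies $S\le C\eta S+C_\eta\|w(0)\|_\Theta$. A small $\eta$ gives (b).
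\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Keep $\phi$ as above and fix $n\ge1$. We write $o(1)$ for quantities that tend to zero as $T\to\infty$ with $n$ fixed, uniformly in $v$ and $\zeta$. By \eqref{en} there is an interval $[\tau_1,\tau_2]\subset[0,T-1]$ of length $n$ on which $\iint_G\omega^{-2}|D^2\phi|^2=o(1)$. Interpolating with \eqref{int}, we get $|D^2\phi|+|D^3\phi|\le o(1)\omega$ on $K\times[\tau_1,\tau_2]$. The function
\[
\ell(y,\tau)=\phi(0,\tau_1)+\sum_je^{a_j(\tau-\tau_1)}\phi_j(0,\tau_1)\,y_j
\]
solves the adjoint equation, and so does $\psi=\phi-\ell$. Both $\psi$ and $\nabla\psi$ vanish at $(0,\tau_1)$. Along $y=0$ the equation gives $\partial_\tau\psi=o(1)\omega$ and $\partial_\tau\psi_j=a_j\psi_j+o(1)\omega$. Hence $\psi$ and $\nabla\psi$ are $o(1)\omega$ there. By Taylor's formula, $|\psi|\le o(1)\omega$ on $K\times[\tau_1,\tau_2]$.

In particular $\ell(\cdot,\tau_2)$ differs from the first-order Taylor polynomial of $\phi(\cdot,\tau_2)$ at $0$ by at most $o(1)\omega\Theta$. So \eqref{int} and \eqref{glob} give $|\psi(\cdot,\tau_2)|\le C\omega(\tau_2)\Theta$ for large $T$, with $C$ independent of $n$. Outside $K$ we compare $\pm\psi$ with the supersolution $[o(1)\omega(\tau)+C\omega(\tau_2)e^{-\Lambda(\tau_2-\tau)}]\Theta$, and find
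\[
|\psi(\cdot,\tau_1)|\le\big(o(1)+Ce^{-(\Lambda-a_*)n}\big)\,\omega(\tau_1)\,\Theta .
\]
The moment conditions give $\int w\ell=0$, so $\int w(T)\zeta=\int w(\tau_1)\psi(\tau_1)$. We estimate $w(\tau_1)$ by (b). Since $n$ is arbitrary, $e^{a_*T}\mathcal N(T)/\|w(0)\|_\Theta\to0$ uniformly as $T\to\infty$. By \eqref{interp} with arbitrary $\eta$, part (b) and \eqref{duh}, the same is true of $e^{a_*T}\|w(T)\|_\Theta/\|w(0)\|_\Theta$. This ratio is thus at most $1/2$ at some fixed time, and iteration gives (c).
\end{proof}

\section{Asymptotic behaviour with rates}\label{sec.asymp}

From now on $\lambda$ and $\lambda'$ are the exponents of Proposition \ref{prop.lin}, with $\lambda=a_*$ under (H3).

\begin{theorem}\label{main1}
Assume {\rm(H1)} and {\rm(H2)}. For every $u_0\ge0$ of mass $M>0$ and every $t>0$,
\begin{equation}\label{L1rate}
\|u(t)-U_M(t)\|_1\le C\int_{\ren}\min\big\{1,(\varrho(x)/t)^\lambda\big\}\,u_0(x)\,dx ,
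\end{equation}
where $C$ depends only on $M$ and the exponents. In particular, if $\int|x|u_0<\infty$ the error is $O(t^{-\lambda})$, and under {\rm(H3)} it is $O(t^{-a_*})$.
\end{theorem}

We first compare two compactly supported solutions, and then decompose a general datum dyadically.

\subsection{Compactly supported data}

\begin{proposition}\label{prop.contr}
If $u_0,\tilde u_0\in\cD$, then
\[
\|u(t)-\tilde u(t)\|_1\le Ct^{-\lambda}\|u_0-\tilde u_0\|_1\qquad\text{for all }t>0 .
\]
If {\rm(H3)} holds and the two data have the same centre of mass, $\lambda$ may be replaced by $\lambda'$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor.unif}, fix $t_*\ge1$ such that $|v-F|\le\delta/2$ for $\tau\ge\log t_*-1$ and all data in $\cD$. For $t\le t_*$ the claim follows from contraction, so fix $t>t_*$. We may assume that both data are smooth: shrink them slightly, keeping the mass, and mollify. This preserves the equality of the centres of mass.

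For $0\le s\le1$ let $u^{(s)}$ be the solution with datum $su_0+(1-s)\tilde u_0\in\cD$, and let $u^{(s)}_\ve$ be its regular approximation. By smooth dependence on the data for uniformly parabolic problems, $w^{(s)}_\ve=\partial_su^{(s)}_\ve$ solves the linearized equation with datum $w_0=u_0-\tilde u_0$. Since $\|w^{(s)}_\ve\|_1\le\|w_0\|_1$, Fatou's lemma gives
\begin{equation}\label{fatou}
\|u(t)-\tilde u(t)\|_1\le\int_0^1\limsup_{\ve\to0}\|w^{(s)}_\ve(t)\|_1\,ds .
\end{equation}

Fix $s$ and drop it from the notation. Let $B$ be a ball containing the supports of $u$ up to time $t$. By Dini's theorem, $u_\ve\to0$ uniformly on $\partial B\times[0,t]$, and by the maximum principle also outside $B$. Applying Dini's theorem in $\overline B$, we see that $u_\ve\to u$ uniformly on $\ren\times[t',t]$ for each $t'>0$. Thus for small $\ve$, \eqref{adm} holds with the origin of $\tau$ at $\log t_*$ and $T=\log(t/t_*)$.

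To control the weighted norm at time $t_*$, use
\[
\frac d{dt}\int|x|^2|w_\ve|\le2\sum_i\|D_i(u_\ve)\|_\infty\,\|w_0\|_1 .
\]
At time $t'$, $\|D_i(u_\ve)\|_\infty$ decreases to $\|D_i(u)\|_\infty\le C(t')^{2a_i-1}$, which is integrable at $0$. Hence $\limsup_{\ve\to0}\int(1+|x|^2)|w_\ve(t_*)|\le C\|w_0\|_1$. Proposition \ref{prop.lin} now bounds the integrand in \eqref{fatou} by $Ct^{-\lambda}\|w_0\|_1$. If the centres of mass agree, the first moments of $w_\ve$ vanish and part (c) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

The second scaling in \eqref{scal} changes $\varrho$ by bounded factors, so we may take $M=1$. Fix $c$ with $U(c)\in\cD$. For $s>0$ the function $U(cs)$ is supported in $\{\varrho\le s\}$. For $n\ge0$ let $u^{(n)}$ be the solution with datum
\[
u_0\,\mathbf 1_{\{\varrho\le2^ns\}}+U(cs)\int_{\{\varrho>2^ns\}}u_0 .
\]
These data have mass $1$, are supported in $\{\varrho\le2^ns\}$, and converge to $u_0$ in $L^1$. By contraction and the rescaled form of Proposition \ref{prop.contr},
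\[
\|u^{(n+1)}(t)-u^{(n)}(t)\|_1\le C\min\big\{1,(2^ns/t)^\lambda\big\}\int_{\{2^ns<\varrho\le2^{n+1}s\}}u_0 .
\]
Summing over $n$, we bound $\|u(t)-u^{(0)}(t)\|_1$ by the right side of \eqref{L1rate}. Moreover, $\|u^{(0)}(t)-U(t+cs)\|_1\le2\int_{\{\varrho\le s\}}u_0$. Letting $s\to0$ and using \eqref{shift} proves \eqref{L1rate}. The last assertion follows from $\varrho^\lambda\le1+|x|$. \qed

\medskip
For heavier tails, \eqref{L1rate} describes exactly which data have a given rate. It also removes self-similarity from the uniqueness statement in (P3).

\begin{corollary}\label{cor.tail}
{\rm(i)} Let $0<\gamma<\lambda$. Then $\|u(t)-U_M(t)\|_1=O(t^{-\gamma})$ as $t\to\infty$ if and only if $\int_{\{\varrho>s\}}u_0=O(s^{-\gamma})$ as $s\to\infty$.

{\rm(ii)} Suppose that $u(\cdot,s+\cdot)$ is a solution for each $s>0$, and that $u(s)\to M\delta_0$ against bounded continuous functions as $s\to0$. Then $u=U_M$.
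\end{corollary}

\begin{proof}
Let $M=1$. (i) The integral in \eqref{L1rate} equals $\lambda t^{-\lambda}\int_0^ts^{\lambda-1}\int_{\{\varrho>s\}}u_0\,dx\,ds$, which gives sufficiency. Conversely, the solution with datum $u_0\mathbf 1_{\{\varrho\ge C't\}}$ lies below $u$. For a large constant $C'$, Corollary \ref{cor.supp} shows that its support at time $t$ misses that of $U(t)$. So $\|u(t)-U(t)\|_1\ge\int_{\{\varrho\ge C't\}}u_0$.

(ii) Apply \eqref{L1rate} to the datum $u(s)$ and let $s\to0$.
\end{proof}

\section{Rates for the supports and the free boundaries}\label{sec.fb}

We write $d_H$ for the Hausdorff distance and $\bar x=M^{-1}\int xu_0$ for the centre of mass. In this section constants may also depend on $u_0$.

\begin{theorem}\label{main2}
Assume {\rm(H1)} and {\rm(H2)}, and let $u_0\ge0$ have mass $M>0$ and compact support.
\begin{itemize}
\item[(i)] For all large $t=e^\tau$,
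\begin{gather}
U_{M-Ct^{-\lambda}}(x,t)\le u(x,t)\le U_{M+Ct^{-\lambda}}(x,t)\qquad\text{for all }x\in\ren,\label{sand}\\
d_H\big(\Omega(v(\tau)),\Omega(F_M)\big)+d_H\big(\Gamma(v(\tau)),\Gamma(F_M)\big)\le Ct^{-\lambda}.\label{haus}
\end{gather}
Under {\rm(H3)} these hold with $\lambda=a_*$.
\item[(ii)] If {\rm(H3)} holds and $\bar x=0$, they hold with the exponent $\lambda'>a_*$.
\item[(iii)] If $\bar x_j\ne0$ for some $j$ with $a_j=a_*$, then $\|u(t)-U_M(t)\|_1\ge ct^{-a_*}$ for large $t$. None of \eqref{L1rate}, \eqref{sand}, \eqref{haus} holds for all compactly supported data with an exponent larger than $a_*$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{scal} we may assume $u_0\in\cD$.

(i) Theorem \ref{main1} gives $\|u(s)-U(s)\|_1\le Cs^{-\lambda}$. Theorem \ref{thm.trap} with $s=t/T_0$ then gives $U^{1/k}(t)\le u(t)\le U^k(t)$ with $k=1+Ct^{-\lambda}$, which implies \eqref{sand}. In the rescaled variables it follows that
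\[
k^{-\nu}\,\Omega(F)\subset\Omega(v(\tau))\subset k^\nu\,\Omega(F).
\]
The maps $k^{\pm\nu}$ move the points of a bounded set by at most $C(k-1)$, and this bounds the first distance in \eqref{haus}. If $y\in\Gamma(v(\tau))$, then $k^{-\nu}y\in\overline{\Omega(F)}$ and $k^\nu y\notin\Omega(F)$. So the segment joining these two points meets $\Gamma(F)$. If $y\in\Gamma(F)$, then $k^{-\nu}y\in\overline{\Omega(v(\tau))}$ and $k^\nu y\notin\Omega(v(\tau))$, so the segment meets $\Gamma(v(\tau))$. This bounds the second distance.

(ii) Apply Proposition \ref{prop.contr} to $u_0$ and $U(c)\in\cD$, which are both centred at the origin. With \eqref{shift} and $\lambda'\le1$ this gives $\|u(s)-U(s)\|_1\le Cs^{-\lambda'}$ for $s\ge1$. Now argue as in (i).

(iii) Testing \eqref{APM} with $x_j$ shows that $\int x_ju(t)=\bar x_j$ for all $t$, while $\int x_jU(t)=0$. By Corollary \ref{cor.supp}, $|x_j|\le Ct^{a_*}$ on both supports for $t\ge1$. Hence $|\bar x_j|\le Ct^{a_*}\|u(t)-U(t)\|_1$. This settles \eqref{L1rate}, and also \eqref{sand}, which implies an $L^1$ estimate with the same exponent. For \eqref{haus} take $u(x,t)=U(x-e_j,t+1)$. The maximum of $y_j$ on $\supp v(\tau)$ exceeds its maximum on $\supp F$ by at least $t^{-a_*}$, so both distances are at least $t^{-a_*}$.
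\end{proof}

\noindent{\bf Remark.} Under (H3), part (ii) applies to $u(x+\bar x,t)$, so the whole error of order $t^{-a_*}$ comes from the translation by $\bar x$. For instance, let $a_j=a_*$ and $R_j=\max\{y_j:y\in\supp F_M\}$. Then, in the original variables,
\[
\max\{x_j:x\in\supp u(t)\}=R_j\,t^{a_*}+\bar x_j+O\big(t^{-(\lambda'-a_*)}\big).
\]

\section{Comments and open problems}\label{sec.comm}

\noindent$\bullet$ {\bf The optimal exponent for strong anisotropy.} We expect Theorems \ref{main1} and \ref{main2} to hold with $\lambda=a_*$ under (H1) and (H2) alone, but we have not proved it. If $1<m_{\max}-m_{\min}<2$, exactly one $\theta_j$ is negative. The weight $h_j$ is then convex and the proof of Lemma \ref{lem.mon} breaks down. That lemma is the only place where (H3) is used. By Theorem \ref{thm.trap}, any better $L^1$ rate in this range would pass at once to the free boundary.

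\medskip
\noindent$\bullet$ {\bf Regularity of the free boundary.} The only quantitative information on $\Gamma(F)$ that we use is Proposition \ref{prop.nd}, whose exponent $q$ is not explicit. We do not know whether $\Gamma(F)$ is Lipschitz across the coordinate planes.

\medskip
\noindent$\bullet$ {\bf Fast and mixed exponents.} The weights $h_j$ are positive because all $m_j>1$, and Sections \ref{sec.prop} and \ref{sec.trap} rely on finite propagation. Rates in the settings of \cite{FVV23,FVV26} need further ideas.

\end{document}
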